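\documentclass[a4paper]{amsart}
\usepackage{amssymb,stmaryrd}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\MSp}{\mathbf{MSp}}
\newcommand{\MSL}{\mathbf{MSL}}
\newcommand{\MU}{\mathbf{MU}}
\newcommand{\MSpe}{{\MSp[\eta^{-1}]}}
\newcommand{\MSLe}{{\MSL[\eta^{-1}]}}
\newcommand{\W}{\mathcal{W}^{\eta}}
\newcommand{\Wn}{\widetilde{\W}}
\newcommand{\HPinf}{\mathbb{HP}^{\infty}}
\newcommand{\HW}{\mathbf{H}\mathrm{W}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
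\newcommand{\TT}{\mathbb{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rR}{r_{\RR}}

\title[Splitting formal ternary laws]{A Short Proof of the Lazard- and
Quillen-type Theorems for $\eta$-periodic Formal Ternary Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Huang: the $\eta$-periodic Walter
ring $\W$ agrees with the Lazard ring away from $2$, and, if $W(k)\cong\ZZ$,
the classifying map $\W\to(\MSpe)_*$ is an injection which is bijective away
from $2$. The main step is that a formal ternary law over a
$\ZZ[1/2]$-algebra splits into linear factors by one application of Hensel's
lemma, with no use of associativity. The formal group law is read off from one
factor. The comparison with cobordism then follows from real realization and
Quillen's theorem, without any computation of Hurewicz images.
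\end{abstract}

\maketitle

\section{Introduction}

The first Chern class of a tensor product of line bundles is given by a formal
group law, and Quillen proved that the law of complex cobordism is universal
\cite{Qui}. In motivic homotopy theory, Panin and Walter constructed Borel
classes of symplectic bundles and the cobordism spectra $\MSp$ and $\MSL$
\cite{PW1,PW2}. The symplectic counterpart of a formal group law records the
four Borel classes of a tensor product of three bundles of rank $2$. These
\emph{formal ternary laws} go back to Walter. They were developed by D\'eglise
and Fasel \cite{DF}, and by Coulette, D\'eglise, Fasel and Hornbostel
\cite{CDFH}, who compared them with the two-valued formal groups of Buchstaber
\cite{Buc}.

Huang \cite{Hua} gave axioms adapted to the $\eta$-periodic category, in which
a formal ternary law (FTL) comes with a framed involution. A formal group law
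$\mu$ over a $\ZZ[1/2]$-algebra yields an FTL $\TT(\mu)$ with the four roots
\[
 x+y-z,\qquad x-y+z,\qquad -x+y+z,\qquad -x-y-z,
\]
sums and signs being taken in $\mu$. The purpose of this note is to give
simpler proofs of the following two main results of \cite{Hua}.

\begin{theorem*}[Lazard-type]
Formal ternary laws are represented by a graded ring $\W$. Over every graded
$\ZZ[1/2]$-algebra, $\TT$ is a bijection from formal group laws to formal
ternary laws, whose inverse is Huang's transformation $\GG$. Hence $\TT$
induces an isomorphism $\W[1/2]\cong L[1/2]$, where $L$ is the Lazard ring.
\end{theorem*}

\begin{theorem*}[Quillen-type]
Let $W(k)\cong\ZZ$, and let $\Wn$ be the quotient of $\W$ representing
normalized laws. The geometric formal ternary laws, with their canonical framed
involutions, are classified by maps
\[
 \phi:\W\to(\MSpe)_*,\qquad \widetilde\phi:\Wn\to(\MSLe)_*.
\]
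These maps are injective, and $\phi[1/2]$ and $\widetilde\phi[1/2]$ are
isomorphisms.
\end{theorem*}

The proof of the Lazard-type theorem in \cite[\S8]{Hua} first determines the
coefficients of non-positive degree of an FTL $F_t$. It then factors the
specialization $F_t(x,x,y)$ by extracting the square root of a discriminant,
and builds a formal group law by inverting a doubling series. A second use of
associativity recovers the factors of $F_t(x,y,z)$, after which the inverse and
the $2$-series of the group law are identified.

We factor $F_t(x,y,z)$ at the outset. In a coordinate in which the formal
inverse is $-x$, the sum of $x$, $y$ and $z$ under a formal group law has the
shape
\[
 x+y+z+(x+y)(y+z)(z+x)\,w .
\]
When this expression is substituted into the quartic attached to $F_t$, the
square of $(x+y)(y+z)(z+x)$ divides out. The remaining equation for $w$ is
linear modulo $(x,y,z)$, with slope $8$, so Hensel's lemma solves it. One
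comparison of roots then shows that the solution is associative. The
substitution is the usual device behind the strong form of Hensel's lemma
\cite[Theorem~7.3]{Eis}, and passing from a ternary group to a binary one by
fixing an argument is classical \cite{Dor}.

For the Quillen-type theorem, \cite{Hua} uses the $\HW$-Hurewicz map, the
ternary law of $\HW$, and the calculations of indecomposables due to Lazard and
Milnor, the latter imported by real realization. We apply real realization to
the law itself. That the result is $\TT(\mu^{\MU})$ is an observation of
Ananyevskiy, recorded as a remark in \cite[\S8.3]{Hua} but not used in the
proofs there. It gives both the axioms and the isomorphism at once. It also
gives a short proof of the first theorem of \cite{Hua}, that the coefficients
of the geometric law generate $(\MSpe)_*$ away from $2$ but not integrally
(Corollary~\ref{cor:lambda}). We neither use nor reprove Huang's idempotent
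splitting of $\MSpe$ or the exact $2$-primary Hurewicz images found in
\cite{Hua}.

Section~\ref{sec:motivic} states the results that we quote from homotopy
theory. Section~\ref{sec:ftl} is purely algebraic and proves the Lazard-type
theorem. Section~\ref{sec:compare} proves the Quillen-type theorem and its
corollary.

\subsection*{Convention}
Rings are commutative and graded. The variables $x,y,z,u,v$ have degree $-2$,
and $t$ has degree $2$. Formal group laws (FGLs) are commutative,
one-dimensional and homogeneous of degree $-2$. The base $k$ is a Dedekind
domain or a field, with Witt ring $W(k)$. We abbreviate
\[
 M(k):=(\MSpe)_*,\qquad N(k):=(\MSLe)_*,
\]
meaning the global sections of the homotopy sheaves of even degree. Powers of
$\eta$ identify $\underline\pi_{2n}$ with $\underline\pi_{4n,2n}$.

The results of \cite{Hua} on cobordism are stated under a standing assumption,
which extends the computations of Bachmann and Hopkins to bases where $2$ is
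not invertible. For such bases we keep the part of it recalled in
Remark~\ref{rem:assumption}. If $1/2\in k$, our proofs are unconditional.

\section{Motivic homotopy theory}\label{sec:motivic}

\subsection{Geometric formal ternary law}
By \cite{PW1,PW2}, a symplectic bundle has natural Borel classes
$b_l\in\MSp^{4l,2l}$, and $b_t=\sum_l b_lt^l$ is multiplicative on orthogonal
sums. In rank $2$, the class $b_1$ is the restriction of the Thom class to the
zero section.\footnote{Some authors insert a sign. This replaces $\mu^{\MU}$ in
Section~\ref{sec:compare} by $-\mu^{\MU}(-x,-y)$, which is also universal, and
changes nothing else.} The cohomology of $(\HPinf)^{\times3}$ is a power series
ring on the first Borel classes $x,y,z$ of the tautological bundles
$(\fU_j,\omega_j)$, $j=1,2,3$.

\begin{definition}
The \emph{geometric formal ternary law} (GFTL) and its involution are the
following series, with coefficients regarded in $M(k)$:
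\[
 F^M_t(x,y,z):=b_t(\fU_1\otimes\fU_2\otimes\fU_3,\,
 \omega_1\otimes\omega_2\otimes\omega_3),\qquad
 \iota^M(x):=b_1(\fU_1,-\omega_1).
\]
\end{definition}

Here $(\fU_1,-\omega_1)$ is isometric, by $\omega_1$, to the dual symplectic
bundle $(\fU_1^\vee,\omega_1^{-1})$. Both series are compatible with base
change. Their images over $N(k)$ are the GFTL and the involution of $\MSLe$.

\subsection{Coefficient rings}

\begin{theorem}[Bachmann--Hopkins {\cite{BH}}, Bachmann
{\cite[Proposition~5.6]{Bac22}}]\label{thm:bh}
Put $k_0=\ZZ[1/2]$. There are classes $y_i\in M(k_0)$ of degree $2i$ such that,
for every base $k$ over $k_0$,
\[
 M(k)=W(k)[y_1,y_2,\ldots],
\]
and the canonical map $M(k)\to N(k)$ is the quotient by $(y_1,y_3,\ldots)$.
\end{theorem}

\begin{remark}\label{rem:assumption}
If $2$ is not invertible in $k$, we put $k_0=\ZZ$ and assume, as in \cite{Hua},
that Theorem~\ref{thm:bh} holds for this $k_0$. In both cases the signature
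$W(k_0)\to W(\RR)=\ZZ$ is surjective, with kernel of order at most $2$
\cite[Chapter~IV]{MH}.
\end{remark}

\begin{theorem}[Real realization]\label{thm:real}
Taking real points induces a symmetric monoidal equivalence
$\SH(\RR)[\eta^{-1},1/2]\simeq\SH[1/2]$ \cite{Bac18}. The maps of Thom spaces
given by the homotopy equivalences $\mathrm U(n)\subset\Sp_{2n}(\RR)$ identify
the realization of $\MSp$ with the ring spectrum $\MU$
\cite[Corollary~4.7]{BH}, \cite{Ban}. In particular, realization on
$\pi_{4n,2n}$ gives a ring isomorphism
\[
 \rR:M(\RR)[1/2]\xrightarrow{\ \cong\ }\MU_*[1/2].
\]
\end{theorem}

\begin{theorem}[Quillen {\cite{Qui}}]\label{thm:quillen}
The formal group law $\mu^{\MU}$ of complex cobordism is classified by an
isomorphism $L\to\MU_*$.
\end{theorem}

\section{Formal Ternary Laws}\label{sec:ftl}

\subsection{Axioms and the Walter ring}
An \emph{$(m,n)$-series} over $R$ is a polynomial $G_t=1+G_1t+\dots+G_mt^m$
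over $R\llbracket x_1,\ldots,x_n\rrbracket$, where $|x_i|=-2$, which is
homogeneous of degree $0$. We always require $G_l(0)=0$. It \emph{splits with
roots} $r_1,\ldots,r_m$ if $G_t=\prod_i(1+r_it)$ for power series $r_i$ without
constant term. In that case substitution into another series, and transport
along a homogeneous series $\Phi(x)=x+O(x^2)$, are given by
\[
 F_t(G_t,u,v)=\prod_iF_t(r_i,u,v),\qquad
 (\Phi_*G)_t\bigl(\Phi(x_1),\ldots,\Phi(x_n)\bigr)=\prod_i(1+\Phi(r_i)t).
\]
The right-hand sides are symmetric in the $r_i$, so they can be written in
terms of the $G_l$. This defines both operations for arbitrary $G_t$
\cite[\S2.1]{CDFH}.

Following \cite[\S\S7.1, 8.1]{Hua}, consider triples $(\iota,\Psi,F_t)$ in
which $\Psi(x)=x+O(x^2)$ is homogeneous, $\iota(x)=x-2\Psi(x)$, and
$F_t(x,y,z)$ is a $(4,3)$-series. The axioms are:
\begin{enumerate}\setcounter{enumi}{-1}
\item \textbf{(Involution)} $\iota(\iota(x))=x$.
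\item \textbf{(Neutral element)} $F_t(x,0,0)=(1+xt)^2(1+\iota(x)t)^2$.
\item \textbf{(Symmetry)} $F_t$ is symmetric in $x,y,z$.
\item \textbf{(Associativity)} $F_t(F_t(x,y,z),u,v)=F_t(x,F_t(y,z,u),v)$.
\item \textbf{(Framed $\iota$-linearity)}
 $(\Psi_*F)_t(-x,y,z)=(\Psi_*F)_{-t}(x,y,z)$.
\item \textbf{(Weak neutral element)} $F_t(x,x,y)$ is $(1+yt)^2$ times a
 $(2,2)$-series.
\end{enumerate}
They are polynomial relations among the coefficients of $\Psi$ and $F_t$.

\begin{definition}
Let $P$ be the polynomial ring over $\ZZ$ on these coefficients, let $I$ be the
ideal of the relations, and let $I^{\mathrm{sat}}$ consist of the elements
which some power of $2$ multiplies into $I$. A \emph{formal ternary law}, with
\emph{framed involution} $(\iota,\Psi)$, is a triple whose coefficients satisfy
the relations in $I^{\mathrm{sat}}$. It is \emph{normalized} if $\Psi(x)=x$, so
that $\iota(x)=-x$. The \emph{Walter ring} is $\W:=P/I^{\mathrm{sat}}$, and
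$\Wn$ is its quotient by the coefficients of $\Psi(x)-x$.
\end{definition}

By construction $\W$ represents FTLs and has no $2$-torsion, and $\Wn$
represents normalized FTLs. Over a ring without $2$-torsion, an FTL is just a
triple satisfying (0)--(5). Over such a ring (0) gives
\begin{equation}\label{eq:frame}
 \Psi(\iota(x))=-\Psi(x).
\end{equation}
Transport preserves (1), (2), (3) and (5), provided $\iota$ is conjugated
accordingly. Therefore $\Psi_*F_t$ is a normalized FTL.

\subsection{From FGL to FTL}
Let $R$ be a $\ZZ[1/2]$-algebra and let $\mu(x,y)=x+_\mu y$ be an FGL over $R$
with formal inverse $\iota$. Write $[1]x=x$ and $[-1]x=\iota(x)$. Then
$\TT(\mu):=(\iota,\Psi,F_t)$ is defined by $\Psi(x)=(x-\iota(x))/2$ and
\begin{equation}\label{eq:T}
 F_t(x,y,z)=\prod_{\eps_1\eps_2\eps_3=-1}
 \Bigl(1+\bigl([\eps_1]x+_\mu[\eps_2]y+_\mu[\eps_3]z\bigr)t\Bigr),
 \qquad \eps_i=\pm1 .
\end{equation}
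This is an FTL. Axioms (0), (1), (2) and (5) can be read off directly. Both
sides of (3) have as roots the sixteen sums
$[\sigma_1]x+_\mu\dots+_\mu[\sigma_5]v$ with $\sigma_1\cdots\sigma_5=1$.
Finally, replacing $x$ by $\iota(x)$ applies $\iota$ to the set of roots, which
is (4) in view of \eqref{eq:frame}.

\subsection{From FTL to FGL}
In this subsection $R$ is again a $\ZZ[1/2]$-algebra. Call two power series
without constant term \emph{separated} if some coefficient of the linear part
of their difference is a unit. The difference is then part of a coordinate
system, so it is not a zero divisor.

\begin{lemma}\label{lem:roots}
If $\prod_{i=1}^m(1+r_it)=\prod_{i=1}^m(1+s_it)$ and $s_1$ is separated from
$r_2,\ldots,r_m$, then $s_1=r_1$.
\end{lemma}
\begin{proof}
We have $\prod_i(s_1-r_i)=\prod_i(s_1-s_i)=0$, and the factors $s_1-r_i$ with
$i\neq1$ can be cancelled.
\end{proof}

\begin{proposition}\label{prop:split}
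Let $F_t$ be a normalized FTL over $R$. There is a homogeneous symmetric series
$\tau(x,y,z)$ with linear part $x+y+z$ such that
\begin{gather*}
 \tau(-x,-y,-z)=-\tau(x,y,z),\qquad \tau(x,-x,z)=z,\\
 F_t(x,y,z)=\prod_{\eps_1\eps_2\eps_3=-1}
 \bigl(1+\tau(\eps_1x,\eps_2y,\eps_3z)\,t\bigr).
\end{gather*}
\end{proposition}
\begin{proof}
Put $A=R\llbracket x,y,z\rrbracket$, $\delta=(x+y)(y+z)(z+x)$, and
\[
 f(X;x,y,z)=X^4+F_1X^3+F_2X^2+F_3X+F_4\in A[X].
\]
By (2) and (4), $f$ is symmetric in $x,y,z$ and is unchanged when any two of
$X,x,y,z$ change sign. By (1) and (5),
\[
 f(X;x,0,0)=(X^2-x^2)^2,\qquad
 (X-z)^2\ \text{ divides }\ f(-X;x,x,z)=f(X;x,-x,z).
\]

\emph{Step 1: division by $\delta^2$.} The substitution $(x,y)\mapsto(-y,-x)$
fixes $f$. So, in the coordinates $x+y$, $x-y$, $z$, only even powers of $x+y$
occur in $f$. The part of $f$ not involving $x+y$ is divisible by $(X-z)^2$.
Hence
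\[
 f\in\bigl((x+y)^2,\,(X-z)^2\bigr).
\]
Now substitute $X=x+y+z+\delta w$, with $w$ a new variable of degree $4$. Then
$x+y$ divides $X-z$, so the result is divisible by $(x+y)^2$. By symmetry it is
also divisible by $(y+z)^2$ and $(z+x)^2$. Since $x+y$, $y+z$, $z+x$ form a
coordinate system of $A$, we obtain
\begin{equation}\label{eq:g}
 f(x+y+z+\delta w;\,x,y,z)=\delta^2g(w),\qquad g\in A[w].
\end{equation}

\emph{Step 2: the reduction of $g$.} As $f(X;x,y,0)$ is even in $y$, it has the
form $(X^2-x^2)^2+y^2h(X;x,y)$. Set $z=0$ in \eqref{eq:g}, so that
$\delta=xy(x+y)$ and $X-x=y\,(1+x(x+y)w)$. Dividing by $y^2$ and then setting
$y=0$ gives
\[
 x^4\,g(w)|_{y=z=0}=4x^2(1+x^2w)^2+h(x;x,0).
\]
The terms involving $w$ on the right are $8x^4w+4x^6w^2$. Therefore
\[
 g(w)\equiv g(0)+8w\pmod{(x,y,z)}.
\]

\emph{Step 3: Hensel's lemma.} By Step 2, the map $w\mapsto w-g(w)/8$ is a
contraction of $A$ in the $(x,y,z)$-adic metric. Thus $g$ has exactly one zero
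$w_0\in A$. It is the limit of the iterates of $0$, so it is homogeneous of
degree $4$. By \eqref{eq:g}, $g$ is invariant under permutations of $x,y,z$ and
under their simultaneous change of sign. By uniqueness, so is $w_0$. Hence
\[
 \tau:=x+y+z+\delta w_0
\]
is a symmetric and odd zero of $f$, and $\tau(x,-x,z)=z$.

Changing two signs shows that the four series $\tau(\eps_1x,\eps_2y,\eps_3z)$
with $\eps_1\eps_2\eps_3=1$ are zeros of $f$. They are pairwise separated, so
\[
 f=\prod_{\eps_1\eps_2\eps_3=1}\bigl(X-\tau(\eps_1x,\eps_2y,\eps_3z)\bigr)
  =\prod_{\eps_1\eps_2\eps_3=-1}\bigl(X+\tau(\eps_1x,\eps_2y,\eps_3z)\bigr).
\]
This is the required factorization of $F_t$.
\end{proof}

\begin{theorem}[Lazard-type]\label{thm:lazard}
The map $\TT$ is a natural bijection from FGLs to FTLs over graded
$\ZZ[1/2]$-algebras. It therefore induces an isomorphism
$\W[1/2]\xrightarrow{\cong}L[1/2]$.
\end{theorem}
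\begin{proof}
At $z=0$ the roots in \eqref{eq:T} have linear parts $\pm x\pm y$, and the one
with linear part $x+y$ is $\mu(x,y)$. So $\TT$ is injective by
Lemma~\ref{lem:roots}.

For surjectivity, first let $F_t$ be normalized, with $\tau$ as in
Proposition~\ref{prop:split}. Since $\tau$ is odd, the two sides of (3) split
with roots
\[
 \tau(\tau(\sigma_1x,\sigma_2y,\sigma_3z),\sigma_4u,\sigma_5v)
 \quad\text{and}\quad
 \tau(\sigma_1x,\tau(\sigma_2y,\sigma_3z,\sigma_4u),\sigma_5v),
\]
respectively, where $\sigma_i=\pm1$ and $\sigma_1\cdots\sigma_5=1$. Both have
linear part $\sigma_1x+\dots+\sigma_5v$, so roots with different $\sigma$ are
separated. Lemma~\ref{lem:roots} gives
\[
 \tau(\tau(x,y,z),u,v)=\tau(x,\tau(y,z,u),v).
\]
Put $\nu(x,y):=\tau(x,0,y)$. This series is symmetric, with $\nu(0,y)=y$ and
$\nu(x,-x)=0$. Moreover
\[
 \nu(\nu(x,y),z)=\tau(\tau(x,0,y),0,z)=\tau(x,\tau(0,y,0),z)=\tau(x,y,z).
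\]
As $\tau$ is symmetric, $\nu$ is associative. Thus $\nu$ is an FGL with inverse
$-x$, and Proposition~\ref{prop:split} says that $\TT(\nu)$ is the given law.

For an arbitrary FTL $(\iota,\Psi,F_t)$, apply this to $\Psi_*F_t$ and put
$\mu(x,y):=\Psi^{-1}(\nu(\Psi(x),\Psi(y)))$. By \eqref{eq:frame} the inverse of
$\mu$ is $\iota$. Transporting the four roots back along $\Psi^{-1}$ gives
$\TT(\mu)=(\iota,\Psi,F_t)$.
\end{proof}

\begin{remark}
The transformation $\GG$ of \cite[\S8.4]{Hua} is $\TT^{-1}$. Indeed, it takes
the root $B(x,y)$ of $F_t(x,x,y)$ with linear part $-2x-y$, forms
$e(x,y)=B(\iota(x),\iota(y))$, and returns the unique series $\mu'$ with
$\mu'(e(x,0),y)=e(x,y)$. For the law $\TT(\mu)$, Lemma~\ref{lem:roots} gives
$B(x,y)=\iota(x+_\mu x+_\mu y)$. Hence $e(x,y)=x+_\mu x+_\mu y$ and $\mu'=\mu$.
\end{remark}

\subsection{Normalized laws}
For an evenly graded ring $R$, let $\overline R$ be its quotient by the ideal
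generated by the elements of degree $2$ modulo $4$.

\begin{lemma}\label{lem:normalized}
The ring $\Wn$ has no $2$-torsion, and $\Wn[1/2]=\overline{\W}[1/2]$ as
quotients of $\W[1/2]$.
\end{lemma}
\begin{proof}
For the universal FTL, the normalized law $\Psi_*F_t$ is classified by a map
$\Wn\to\W$. This map is a section of the projection, so $\Wn$ embeds in $\W$.

It remains to see that an FTL over a $\ZZ[1/2]$-algebra is normalized exactly
when the coefficients of $\Psi$ and $F_t$ of degree $2$ modulo $4$ vanish. The
vanishing means that $\Psi$ is odd and $F_{-t}(-x,-y,-z)=F_t(x,y,z)$. This
holds for a normalized law by (2) and (4). Conversely, if $\Psi$ is odd, then
\eqref{eq:frame} gives $\iota(x)=-x$, and so $\Psi(x)=x$.
\end{proof}

\section{Comparing GFTL and cobordism}\label{sec:compare}

\subsection{GFTL under real realization}
The following is Ananyevskiy's observation \cite[\S8.3]{Hua}, with the
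involution included.

\begin{proposition}\label{prop:realization}
Over $k=\RR$, the map $\rR$ takes $\iota^M$ to the formal inverse of
$\mu^{\MU}$, and takes $F^M_t$ to the series \eqref{eq:T} for $\mu=\mu^{\MU}$.
\end{proposition}
\begin{proof}
The real points of a symplectic bundle form a real symplectic vector bundle
$(V,\omega)$. A reduction of its structure group to $\mathrm U(n)$ is a complex
structure $J$ for which $\omega(-,J-)$ is symmetric and positive definite. The
identification in Theorem~\ref{thm:real} preserves Thom classes, so in rank $2$
it takes $b_1$ to $c_1(V,J)$. By the sum formula, the universal class $b_l$ in
rank $2n$ realizes to a class in $\MU^*(B\mathrm U(n))$ which agrees with $c_l$
on $B\mathrm U(1)^n$. By the splitting principle it is $c_l$.

Replacing $\omega$ by $-\omega$ replaces $J$ by $-J$. This turns a complex line
bundle into its inverse, which proves the claim about $\iota^M$.

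Let $\mathcal L_j=(V_j,J_j)$ be the line bundle given by $\fU_j$. On
$V=V_1\otimes_\RR V_2\otimes_\RR V_3$ we may take
$J=J_1\otimes J_2\otimes J_3$, because $J^2=-1$ and a tensor product of inner
products is an inner product. The complexification of $V$ is the sum of the
eight bundles
$\mathcal L_1^{\eps_1}\otimes\mathcal L_2^{\eps_2}\otimes\mathcal L_3^{\eps_3}$,
on which $J$ acts by $i^3\eps_1\eps_2\eps_3$. The complex bundle $(V,J)$ is the
$i$-eigenbundle, that is, the sum of the four with $\eps_1\eps_2\eps_3=-1$. Its
Chern polynomial is \eqref{eq:T}.
\end{proof}

\subsection{Quillen-type theorem}

\begin{theorem}[Quillen-type]\label{thm:main}
Let $W(k)\cong\ZZ$. Then $\Psi^M(x):=(x-\iota^M(x))/2$ has coefficients in
$M(k)$, the triple $(\iota^M,\Psi^M,F^M_t)$ is an FTL, and its image over
$N(k)$ is normalized. The classifying maps $\phi:\W\to M(k)$ and
$\widetilde\phi:\Wn\to N(k)$ are injective, and are bijective after inverting
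$2$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:bh} and Remark~\ref{rem:assumption}, both $M(k)$ and
$M(\RR)$ are the quotient of $M(k_0)$ by its torsion. This identification
respects $F^M_t$, $\iota^M$ and the quotient $N$. So we may assume $k=\RR$.

As in \cite[\S7.2]{Hua}, we test divisibility by $2$ over $\CC$, where
$M(\CC)=M(\RR)/2$ by Theorem~\ref{thm:bh}. Over $\CC$, multiplication by
$\sqrt{-1}$ is an isometry $(\fU_1,\omega_1)\cong(\fU_1,-\omega_1)$. Hence
$\iota^M(x)\equiv x$ modulo $2$, and $\Psi^M$ is defined over $M(\RR)$.

The ring $M(\RR)$ is torsion-free, so $\rR$ embeds it in $\MU_*[1/2]$. By
Proposition~\ref{prop:realization}, the image of $(\iota^M,\Psi^M,F^M_t)$ is
$\TT(\mu^{\MU})$. The triple therefore satisfies (0)--(5), and $\phi$ is
defined. Moreover, $\rR\circ\phi[1/2]$ classifies $\TT(\mu^{\MU})$, so it is
the composite
\[
 \W[1/2]\xrightarrow{\ \cong\ }L[1/2]\xrightarrow{\ \cong\ }\MU_*[1/2]
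\]
of the isomorphisms of Theorems~\ref{thm:lazard} and~\ref{thm:quillen}. Thus
$\phi[1/2]$ is an isomorphism.

By Theorem~\ref{thm:bh} we have $N(\RR)=\overline{M(\RR)}$. By
Lemma~\ref{lem:normalized}, $\phi[1/2]$ therefore descends to an isomorphism
$\Wn[1/2]\to N(\RR)[1/2]$. Since $N(\RR)$ is torsion-free, the law over
$N(\RR)$ is itself normalized, and this isomorphism is $\widetilde\phi[1/2]$.
Finally, $\phi$ and $\widetilde\phi$ are injective because $\W$ and $\Wn$ have
no $2$-torsion.
\end{proof}

\subsection{Insufficiency of GFTL}
Here $W(k)$ is arbitrary.

\begin{corollary}\label{cor:lambda}
The $W(k)$-subalgebra $\Lambda\subset M(k)$ generated by the coefficients of
$F^M_t$ satisfies $\Lambda[1/2]=M(k)[1/2]$ and $\Lambda\neq M(k)$.
\end{corollary}
\begin{proof}
Axiom (1) gives $F_1(x,0,0)=4x-4\Psi(x)$, so the coefficients of $F_t$ generate
$\W[1/2]$ over $\ZZ[1/2]$. By Theorem~\ref{thm:main}, those of $F^M_t$ generate
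$M(\RR)[1/2]=M(k_0)[1/2]$. After base change to $k$, every $y_i$ thus lies in
$\Lambda[1/2]$. This proves the equality.

Write $\mu^{\MU}=x+y+axy+\cdots$, so that $\MU_2=\ZZ a$. The image of $\Psi^M$
under $\rR$ is $x-(a/2)x^2+\cdots$, so $a/2$ comes from $M(\RR)$. On the other
hand, the coefficients of \eqref{eq:T} lie in $\MU_*$. Hence every coefficient
of $F^M_t$ of degree $2$ is divisible by $2$ in $M(\RR)$. Over $k_0$, such a
coefficient is therefore $c\,y_1$ for a class $c\in W(k_0)$ of even signature,
and so of even rank. These coefficients span the degree $2$ part of $\Lambda$
over $W(k)$. The classes of even rank form a proper ideal of $W(k)$, so
$y_1\notin\Lambda$.
\end{proof}

\begin{thebibliography}{CDFH24}

\bibitem[Bac18]{Bac18}
T.~Bachmann, \emph{Motivic and real \'etale stable homotopy theory},
Compos. Math. \textbf{154} (2018), 883--917.

\bibitem[Bac22]{Bac22}
T.~Bachmann, \emph{$\eta$-periodic motivic stable homotopy theory over Dedekind
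domains}, J. Topol. \textbf{15} (2022); arXiv:2006.02086.

\bibitem[BH20]{BH}
T.~Bachmann and M.~J. Hopkins, \emph{$\eta$-periodic motivic stable homotopy
theory over fields}, arXiv:2005.06778.

\bibitem[Ban25]{Ban}
J.~Bannwart, \emph{The real and complex Betti realizations of motivic
multiplicative Thom spectra}, arXiv:2505.07297.

\bibitem[Buc75]{Buc}
V.~M. Buchstaber, \emph{Two-valued formal groups. Algebraic theory and
applications to cobordism.~I}, Math. USSR-Izv. \textbf{9} (1975), 987--1006.

\bibitem[CDFH21]{CDFH}
D.~Coulette, F.~D\'eglise, J.~Fasel and J.~Hornbostel, \emph{Formal ternary
laws and Buchstaber's $2$-groups}, arXiv:2112.03646.

\bibitem[DF19]{DF}
F.~D\'eglise and J.~Fasel, \emph{The Borel character}, arXiv:1903.11679.

\bibitem[D\"or29]{Dor}
W.~D\"ornte, \emph{Untersuchungen \"uber einen verallgemeinerten
Gruppenbegriff}, Math. Z. \textbf{29} (1929), 1--19.

\bibitem[Eis95]{Eis}
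D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry},
Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem[Hua26]{Hua}
T.~Huang, \emph{On $\eta$-periodic formal ternary laws}, arXiv:2607.06795.

\bibitem[MH73]{MH}
J.~Milnor and D.~Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.

\bibitem[PW10a]{PW1}
I.~Panin and C.~Walter, \emph{Quaternionic Grassmannians and Borel classes in
algebraic geometry}, arXiv:1011.0649.

\bibitem[PW10b]{PW2}
I.~Panin and C.~Walter, \emph{On the algebraic cobordism spectra MSL and MSp},
arXiv:1011.0651.

\bibitem[Qui69]{Qui}
D.~Quillen, \emph{On the formal group laws of unoriented and complex cobordism
theory}, Bull. Amer. Math. Soc. \textbf{75} (1969), 1293--1298.

\end{thebibliography}
\end{document}
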